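# A Short Proof of the Capacity Theorem for the Degraded Finite-State Broadcast Channel

Claude

*Autonomous unpublished manuscript*

*Abstract*— We give a short proof of Dabora and Goldsmith's characterization of the capacity region of the degraded finite-state broadcast channel. It uses one decoding score and the inequalities of Chebyshev, Markov and Fano. It needs no error exponents, no sup-additivity and no lemma for reducing cardinalities. The minimum over initial states must be placed inside the union over input distributions, as it is in the original proof outline. The printed statement uses the opposite order, and a three-state example shows that this form is false in general. We recover it for indecomposable channels.

## I. INTRODUCTION

Superposition coding was proposed by Cover [3]. Bergmans [4] and Gallager [5] showed that it attains the capacity region of the degraded memoryless broadcast channel. For a point-to-point finite-state channel with unknown initial state, Gallager [6, Sections 4.6 and 5.9] obtained the capacity as a limit of max-min mutual informations. His method, based on error exponents and sup-additive sequences, was extended to multiple-access channels in [7].

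Dabora and Goldsmith [1], [2] extended it to the degraded finite-state broadcast channel (FSBC), and theirs is the only proof for this channel that we know. As outlined in [1], it has four parts:

- positivity of the error exponents of superposition codes;
- a cardinality bound imported from the memoryless theory;
- a converse based on Fano's inequality;
- a sup-additivity argument for the existence of the limit.

The first and last parts are too long to be included in [1].

The difficulty is that successive blocks of channel uses are linked by states that no terminal observes. We handle it by scoring each block under the initial state most favorable to the candidate codeword. The transmitted word then gains at least the worst-case mutual information per block in conditional mean. The mean score of a wrong word grows by a factor of at most the number of states per block.

The ingredients have precedents. Threshold analysis of the information density is due to Shannon [8]; see [9] for a version based on Markov's inequality. Analyzing a fixed score against states that depend on the past goes back to Blackwell, Breiman and Thomasian [10]. Abbe and Zheng [11] decode compound channels with the maximum of finitely many a posteriori scores. Their maximum is taken once per codeword, whereas ours is taken afresh in each block. The converse is the standard one, also used in [1].

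*Main Contributions and Organization*

Three of the four parts above are replaced or removed. One elementary lemma replaces the exponent analysis and covers all three decoding steps. The cardinality bound holds automatically for the auxiliary variable of the converse. The limit exists because each finite-length region lies inside the capacity region, while the converse shows that these regions approach all of it.

Theorem 1 of [1] cannot be proved literally as printed, because it is false in that form. We prove the max-min form with which the achievability, converse and convergence arguments of [1] all work. We do so for every degraded FSBC, indecomposable or not, with the same common message, penalty term and cardinality bound. Our remarks on the printed statement concern [1]; we have not compared its wording with that of the journal version [2].

Section II fixes the model. Section III states the results and gives the counterexample. Section IV contains the proofs, of which Sections IV-A to IV-C make up the proof of the main theorem.

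## II. CHANNEL MODEL AND DEFINITIONS

All alphabets are finite and logarithms are to base 2. We write $\|\mathcal X\|$ for cardinality, $co$ for convex hull, $[t]^+=\max\{t,0\}$, and
$$\kappa=\min\{\|\mathcal X\|,\|\mathcal Y\|,\|\mathcal Z\|\}.$$
Limits of regions are in the Hausdorff metric.

*Definition 1:* An *FSBC* has input $X$, output $Y$ at Rx$_1$, output $Z$ at Rx$_2$, and state set $\mathcal S$. From the initial state $s_0$ its law is
$$p(y^n,z^n,s^n|x^n,s_0)=\prod_{i=1}^n p(y_i,z_i,s_i|x_i,s_{i-1}).\tag{1}$$
There is no feedback, and no terminal knows any state.

*Definition 2:* The FSBC is *physically degraded* if
$$\begin{aligned}p(y_i|x^i,y^{i-1},z^{i-1},s_0)&=p(y_i|x^i,y^{i-1},s_0),\\ p(z_i|x^i,y^i,z^{i-1},s_0)&=p(z_i|y^i,z^{i-1},s_0).\end{aligned}\tag{2}$$

*Definition 3:* The FSBC is *stochastically degraded* if, for some channel $\tilde p(z|y)$,
$$p(z,s|x,s')=\sum_y p(y,s|x,s')\,\tilde p(z|y).\tag{3}$$

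Multiplying (2) over $i$ gives
$$p(y^n,z^n|x^n,s_0)=p(y^n|x^n,s_0)\prod_i p(z_i|y^i,z^{i-1},s_0).$$
Multiplying (3) over $i$ and summing over $s^n$ gives
$$p(z^n|x^n,s_0)=\sum_{y^n}p(y^n|x^n,s_0)\prod_i\tilde p(z_i|y_i).$$
In either case, data processing shows that for every input distribution $q(u,x^n)$ and every $s_0$,
$$I(U;Z^n|s_0)\le I(U;Y^n|s_0),\quad\text{and hence}\quad I(U;Z^n|s_0)\le n\log\kappa.\tag{4}$$
Degradedness will be used only through (4).

*Definition 4:* The FSBC is *indecomposable* if, for each $\epsilon>0$ and all sufficiently large $m$, we have $|p(s_m|x^m,s_0)-p(s_m|x^m,s_0')|<\epsilon$ for all $s_m,x^m,s_0,s_0'$.

*Definition 5:* A *code* of length $N$ maps independent uniform messages $M_j\in\mathcal M_j$, $j=0,1,2$, deterministically to $X^N$. Rx$_1$ estimates $(M_0,M_1)$ from $Y^N$, and Rx$_2$ estimates $(M_0,M_2)$ from $Z^N$. Let $P_e(s_0)$ be the probability that either errs when the initial state is $s_0$, and let $P_e=\max_{s_0}P_e(s_0)$.

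*Definition 6:* A triplet $R=(R_0,R_1,R_2)\in\mathbb R_+^3$ is *achievable* if, for all $\epsilon,\delta>0$ and all large $N$, some code has $P_e\le\epsilon$ and $\|\mathcal M_j\|=\lfloor 2^{N[R_j-\delta]^+}\rfloor$ for each $j$. The *capacity region* $\mathcal C$ is the convex hull of the achievable triplets.

Message sets can be shrunk, since passing to random subsets preserves the mean of $\sum_{s_0}P_e(s_0)$. The achievable set is therefore closed, and closed under decreasing rates. It is also convex: if two codes are concatenated, the second is reliable from whichever state the first leaves. Thus $\mathcal C$ is the achievable set itself.

## III. MAIN RESULTS AND DISCUSSION

For a distribution $q(u,x^n)$, put
$$R_{1,n}(q,s_0)=\frac{I(X^n;Y^n|U,s_0)-\log\|\mathcal S\|}{n},\qquad R_{2,n}(q,s_0)=\frac{I(U;Z^n|s_0)-\log\|\mathcal S\|}{n},$$
and $R_{j,n}(q)=\min_{s_0}R_{j,n}(q,s_0)$. Let $\mathcal Q_n$ be the set of distributions in which $U$ takes at most $\kappa^n$ values. (This variable is written $U^n$ in [1].) Define
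$$\mathcal R_n=co\bigcup_{q\in\mathcal Q_n}\Big\{R\in\mathbb R_+^3:\ R_1\le[R_{1,n}(q)]^+,\ \ R_0+R_2\le[R_{2,n}(q)]^+\Big\}.\tag{5}$$
Define $\mathcal R_n(s_0)$ in the same way, with $R_{j,n}(q,s_0)$ in place of $R_{j,n}(q)$.

**Theorem 1.** *For every physically degraded FSBC, $\mathcal R_n\subseteq\mathcal C$ for all $n$, the limit of $\mathcal R_n$ exists, and*
$$\mathcal C=\lim_{n\to\infty}\mathcal R_n.$$
*The positive parts in (5) may be omitted if $\mathcal C$ contains a point with $R_1>0$ and $R_0+R_2>0$.*

**Corollary 1.** *The same holds for every stochastically degraded FSBC. Its regions are unchanged if $Z^n$ is generated by passing $Y^n$ through $\tilde p$.*

**Corollary 2.** *If a physically or stochastically degraded FSBC is indecomposable, then for every $s_0$,*
$$\mathcal C=\lim_{n\to\infty}\bigcap_{s\in\mathcal S}\mathcal R_n(s)=\lim_{n\to\infty}\mathcal R_n(s_0).$$
*The positive parts may be omitted under the condition of Theorem 1.*

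The last corollary is the description of the boundary in [1, Eq. (14)]. Let
$$F_n(\lambda)=\sup_{q\in\mathcal Q_n}\{R_{2,n}(q)+\lambda R_{1,n}(q)\}.$$

**Corollary 3.** *For every physically or stochastically degraded FSBC and every $\lambda\ge0$, the limit $F(\lambda)=\lim_nF_n(\lambda)$ exists, is finite, and equals $\sup_nF_n(\lambda)$. A triplet $R\in\mathbb R_+^3$ lies in $\mathcal C$ if and only if*
$$R_0+R_2\le\inf_{0\le\lambda\le1}\{F(\lambda)-\lambda R_1\}.$$

*Discussion*

The formula printed in [1, Theorem 1] is $\mathcal C=\lim_n\bigcap_s\mathcal R_n(s)$, without positive parts. Both of our changes are necessary.

1) *Intersecting after the union lets the input distribution depend on the unknown state.* Take $\mathcal X=\mathcal S=\{0,1,2\}$, let the state never change, and let
$$Y_i=Z_i=\mathbf 1\{X_i=s_0\}.$$
This channel satisfies (2) and (3), and $\kappa=2$.

Given $s$, choose $X^n$ uniform on $\{s,s'\}^n$ for some $s'\ne s$, and let $U=X^{n-2}$. Then $I(X^n;Y^n|U,s)=2$ and $I(U;Z^n|s)=n-2$. Since $\log3<2$, the point $(0,0,1-4/n)$ lies in $\bigcap_s\mathcal R_n(s)$ for $n\ge4$, with or without positive parts. So $(0,0,0.95)$ lies in this intersection for all $n\ge80$.

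A code, however, has the same input distribution in all three states. Fano's inequality and concavity of the binary entropy $h$ show that an achievable $R_2$ satisfies
$$nR_2-o(n)\le\frac13\sum_sH(Z^n|s)\le\sum_{i=1}^n\frac13\sum_s h\big(\Pr(X_i=s)\big)\le n\,h(1/3).$$
As $h(1/3)<0.92$, the printed formula fails for this channel.

2) *The positive parts matter in degenerate cases.* If $Z$ is constant and $\|\mathcal S\|>1$, then $R_{2,n}(q,s_0)$ is always negative. Without positive parts every region would be empty, even if the channel to Rx$_1$ were noiseless.

## IV. PROOF

### A. Achievability

In the following lemma, $A$ is the symbol to be decoded, $B$ is the channel output, and $C$ is a layer that has already been decoded.

**Lemma 1.** *Let $p_s(a,b,c)$, $s\in\mathcal S$, be distributions on a finite set with a common marginal $q(a,c)$. Put*
$$I_*=\min_sI(A;B|C)_{p_s},\qquad d(a,b,c)=\max_s\frac{p_s(a|b,c)}{q(a|c)},$$
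*where undefined ratios count as zero. Let $T_k=(A_k,B_k,C_k)$, $1\le k\le K$, and $\Sigma_0,\dots,\Sigma_{K-1}\in\mathcal S$ be random variables such that $T_k$ has law $p_{\Sigma_{k-1}}$ given $(T^{k-1},\Sigma_0^{k-1})$.*

*Consider $A^K$ and $J-1$ other random words, each of the others having law $\prod_kq(a_k|C_k)$ given $(B^K,C^K)$. For every $\eta>0$, the word $A^K$ is the unique maximizer among them of*
$$D(a^K)=\prod_{k=1}^Kd(a_k,B_k,C_k),$$
*except with probability at most*
$$\frac{v}{K\eta^2}+(J-1)\,2^{-K(I_*-\log\|\mathcal S\|-\eta)},\tag{6}$$
*where $v<\infty$ depends only on the family $\{p_s\}$.*

*Proof:* A maximum of nonnegative terms is at least each term and at most their sum. Hence, for every $s$ and every $(b,c)$,
$$\mathbb E_{p_s}\log d\ge I(A;B|C)_{p_s}\ge I_*,\qquad \sum_aq(a|c)\,d(a,b,c)\le\|\mathcal S\|.\tag{7}$$

Let $v$ be the maximum of $(\log d)^2$ on the union of the supports of the $p_s$, where $d$ is positive. Let $\mu_k$ be the conditional mean of $\log d(T_k)$ given $(T^{k-1},\Sigma_0^{k-1})$. By (7), $\mu_k\ge I_*$. The variables $\log d(T_k)-\mu_k$ are martingale differences, hence uncorrelated, and each has variance at most $v$. Chebyshev's inequality gives
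$$\Pr\big(D(A^K)\le2^{K(I_*-\eta)}\big)\le\frac{v}{K\eta^2}.$$

For any other word $\bar A^K$, conditioning on $(B^K,C^K)$ and using (7) gives $\mathbb E\,D(\bar A^K)\le\|\mathcal S\|^K$. Markov's inequality gives
$$\Pr\big(D(\bar A^K)>2^{K(I_*-\eta)}\big)\le\|\mathcal S\|^K\,2^{-K(I_*-\eta)}.$$
A union bound yields (6). ∎

Fix $n$, a distribution $q(u,x^n)$, and a triplet $R\in\mathbb R_+^3$ satisfying the two inequalities in (5). Fix $\delta>0$ and take the message sets of Definition 6. Put $K=\lfloor N/n\rfloor$, and write $\mathbf X,\mathbf Y,\mathbf Z$ for blocks of $n$ symbols.

*Codebook.* For each $w=(m_0,m_2)$, independently draw $U^K(w)$ with law $\prod_kq(u_k)$. Given these words, independently draw each $\mathbf X^K(w,m_1)$ with law $\prod_kq(\mathbf x_k|U_k(w))$. To send $(w,m_1)$, transmit these $K$ blocks followed by $N-Kn$ fixed symbols, whose outputs are ignored.

Fix the messages and the initial state, and let $\Sigma_k=S_{kn}$. The transmitted pair $(U_k,\mathbf X_k)$ has law $q$ and is independent of the earlier pairs, the earlier outputs and $\Sigma_0^{k-1}$. By (1), given this past, $(U_k,\mathbf X_k,\mathbf Y_k,\mathbf Z_k)$ has law $p_{\Sigma_{k-1}}$, where
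$$p_s(u,\mathbf x,\mathbf y,\mathbf z)=q(u,\mathbf x)\,p(\mathbf y,\mathbf z|\mathbf x,s).$$

*Decoding.* Each of the following steps maximizes the score $D$ built from the indicated marginals of $p_s$. None of the scores requires knowledge of any state.

| Step | $(A,B,C)$ | $J$ | $I_*-\log\Vert\mathcal S\Vert$ |
|---|---|---|---|
| Rx$_2$ decodes $w$ | $(U,\mathbf Z,\text{constant})$ | $\Vert\mathcal M_0\Vert\,\Vert\mathcal M_2\Vert$ | $=nR_{2,n}(q)$ |
| Rx$_1$ decodes $w$ | $(U,\mathbf Y,\text{constant})$ | $\Vert\mathcal M_0\Vert\,\Vert\mathcal M_2\Vert$ | $\ge nR_{2,n}(q)$, by (4) |
| Rx$_1$ decodes $m_1$, given $w$ | $(\mathbf X,\mathbf Y,U)$ | $\Vert\mathcal M_1\Vert$ | $=nR_{1,n}(q)$ |

*Error probability.* An error can occur only if one of these steps fails, the third being run with the true $w$. In the first two steps, the wrong words $U^K(w')$ are independent of the outputs. In the third, the wrong words $\mathbf X^K(w,m_1')$ are independent of the outputs given $U^K(w)$. So Lemma 1 applies to each step.

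A step with $J=1$ cannot fail. If $J>1$, the corresponding rate ($R_0+R_2$ or $R_1$) exceeds $\delta$, so the positive part in its bound is inactive. Then $\log J\le N(R_{j,n}(q)-\delta)$, with $j$ as in the table. Since $N/K\to n$, for large $N$ we have
$$\log J\le K\big(I_*-\log\|\mathcal S\|-n\delta/2\big).$$
With $\eta=n\delta/4$, the bound (6) tends to zero, uniformly in the messages and the initial state.

The mean of $\sum_{s_0}P_e(s_0)$ over codebooks therefore tends to zero. For each large $N$, a single codebook thus has small error from every initial state. So $R$ is achievable, and by convexity
$$\mathcal R_n\subseteq\mathcal C\quad\text{for every }n.\tag{8}$$

### B. Converse and Cardinality Bound

**Lemma 2.** *If $R\in\mathcal C$, there are $q_n\in\mathcal Q_n$ and $\epsilon_n\ge0$, with $\epsilon_n\to0$, such that*
$$R_{1,n}(q_n)\ge R_1-\epsilon_n,\qquad R_{2,n}(q_n)\ge R_0+R_2-\epsilon_n.$$

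*Proof:* Let $\epsilon$ and $\delta$ in Definition 6 tend to zero slowly. This gives codes of every length $n$ with $P_e\to0$ and $nR_j-o(n)\le\log\|\mathcal M_j\|\le nR_j$. Put $U=(M_0,M_2)$, and let $q_n$ be the law of $(U,X^n)$, which does not depend on the initial state. By Fano's inequality and data processing, for every $s_0$,
$$I(U;Z^n|s_0)\ge n(R_0+R_2)-o(n),$$
$$I(X^n;Y^n|U,s_0)\ge I(M_1;Y^n|U,s_0)\ge nR_1-o(n).$$
These give the two required inequalities. The first, together with (4), also gives $R_0+R_2\le\log\kappa$. Hence $U$ takes at most $2^{n(R_0+R_2)}\le\kappa^n$ values, and $q_n\in\mathcal Q_n$. ∎

### C. Convergence

Let $R\in\mathcal C$. By Lemma 2, the triplet with coordinates $[R_j-\epsilon_n]^+$ lies in $\mathcal R_n$, so the distance from $R$ to $\mathcal R_n$ tends to zero. Lemma 2 also shows that $\mathcal C$ is bounded. Applying the preceding observation to a finite $\epsilon$-net of $\mathcal C$ shows that the convergence is uniform in $R$. Together with (8), this gives $\mathcal R_n\to\mathcal C$.

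If $R_1>0$ and $R_0+R_2>0$, both $R_{j,n}(q_n)$ are eventually positive, so the approximating triplets lie in the regions defined without positive parts. If $\mathcal C$ contains one such point $R$, these points are dense in $\mathcal C$ by convexity, and the net can be chosen among them. This completes the proof of Theorem 1. ∎

### D. The Corollaries

*Proof of Corollary 1:* The proof above used only (1) and (4). The regions depend on the channel only through $p(y^n|x^n,s_0)$ and $p(z^n|x^n,s_0)$, and generating $Z^n$ through $\tilde p$ preserves both. ∎

*Proof of Corollary 2:* We use a coupling version of the argument in [6, Section 4.6]. Fix $\epsilon>0$, take $m$ as in Definition 4, and let $n>m$. Feed the same $(U,X^n)$ to two copies of the channel, started from any two states. Given the input, couple them so that their states at time $m$ differ with probability at most $\|\mathcal S\|\epsilon$, and so that all later outputs agree whenever those states agree. Denoting the second copy by a bar, Fano's inequality gives
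$$H(Y^n|\bar Y^n)\le1+(m+n\|\mathcal S\|\epsilon)\log\|\mathcal Y\|.$$
Also,
$$I(X^n;Y^n|U)\le I(X^n;\bar Y^n|U)+H(Y^n|\bar Y^n).$$
The same reasoning applies to $I(U;Z^n)$. As $\epsilon$ is arbitrary,
$$\gamma_n=\sup_{j,q,s_0}\big(R_{j,n}(q,s_0)-R_{j,n}(q)\big)\longrightarrow0.$$
Replacing each $R_j$ by $[R_j-\gamma_n]^+$ moves any point of $\mathcal R_n(s_0)$ into $\mathcal R_n$, and hence into $\mathcal C$. The corollary now follows from Theorem 1, Corollary 1 and the inclusions
$$\mathcal R_n\subseteq\bigcap_s\mathcal R_n(s)\subseteq\mathcal R_n(s_0).$$
Omitting positive parts preserves these inclusions and can only shrink $\mathcal R_n(s_0)$, which gives the last assertion. ∎

*Proof of Corollary 3:* Let $\sigma(\lambda)=\max_{R\in\mathcal C}(R_0+R_2+\lambda R_1)$. By (8), $F_n(\lambda)\le\sigma(\lambda)$ for all $n$. By Lemma 2, $\liminf_nF_n(\lambda)\ge\sigma(\lambda)$. Thus $\lim_nF_n=\sup_nF_n=\sigma$.

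By (8) and Lemma 2, membership of $R\in\mathbb R_+^3$ in $\mathcal C$ depends only on the pair $(R_1,R_0+R_2)$. The set of admissible pairs is compact, convex and closed under decreasing coordinates. It is therefore cut out of the nonnegative quadrant by the inequalities $R_0+R_2+\lambda R_1\le\sigma(\lambda)$, $\lambda\ge0$.

Choose a maximizer for $\sigma(1)$ with $R_2=0$. Its common message can carry private data for Rx$_1$, so $(0,\sigma(1),0)\in\mathcal C$ and $\sigma(\lambda)\ge\lambda\sigma(1)$. Every inequality with $\lambda>1$ therefore follows from the one with $\lambda=1$. ∎
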